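\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\Hb}{H^\bullet}
\newcommand{\Bb}{B^\bullet}
\newcommand{\Db}{D^\bullet}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\begin{document}

\title{Quasi-Boolean groups and their orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of P\'al and Quick which characterises
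the maximal pro-$2$ quotients of real projective groups, both by a
presentation and by their mod $2$ cohomology. The proof imitates the
construction of the real closure of an ordered field, and it needs only
textbook facts about the cohomology of profinite groups.
\end{abstract}

\maketitle

\section{Introduction}

An {\it embedding problem} $(\phi,\alpha)$ for a profinite group $G$ consists
of a homomorphism $\phi$ from $G$ to a finite group $A$, together with a
surjection $\alpha$ from a finite group $E$ onto $A$:
\[
\xymatrix{
 & G \ar[d]^-{\phi}\ar@{.>}[ld]_-{\widetilde{\phi}} \\
E\ar[r]_-{\alpha} & A.}
\]
A homomorphism $\widetilde\phi$ with $\alpha\circ\widetilde\phi=\phi$ is a
{\it solution}. Here and below homomorphisms of profinite groups are
continuous and their subgroups are closed. We write $\Inv(G)$ for the set of
involutions of $G$, that is, of its elements of order exactly two. The problem
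is {\it real} if every element of $\phi(\Inv(G))$ other than $1$ lies in
$\alpha(\Inv(E))$.

\begin{defn}[Haran--Jarden \cite{HJ}]
A profinite group $G$ is {\it real projective} if $\Inv(G)$ is closed and all
real embedding problems for $G$ are solvable.
\end{defn}

These are exactly the absolute Galois groups of pseudo real closed fields
\cite{HJ}. In \cite{PQ}, P\'al and Quick describe their maximal pro-$2$
quotients in two ways. The purpose of this paper is to give a short and
elementary proof of their theorem. To state it we need their terminology.

\begin{defn}
Let $B$ be a Boolean ring, that is, a ring with unit, possibly zero, in which
every element is idempotent. The associated {\it graded Boolean algebra} $\Bb$
has $B^0=\F_2$ and $B^n=B$ for $n\ge1$, and its products in positive degrees
are those of $B$. A {\it dual algebra} is a graded algebra of the form
$\Db=\F_2\oplus D^1$, with $D^1$ in degree one. The {\it connected sum}
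$\Db\sqcap\Bb$ is the graded algebra $\Bb\oplus D^1$ in which $D^1$
annihilates all elements of positive degree. A pro-$2$ group is
{\it cohomologically quasi-Boolean} if its mod $2$ cohomology ring is such a
connected sum, and {\it cohomologically Boolean} if this ring is a graded
Boolean algebra.
\end{defn}

\begin{defn}\label{def:qb}
Let $F(Y)$ be the free pro-$2$ group on a set $Y$, and let $\mathbb B(X)$ be
the free pro-$2$ product of groups of order two over a topological space $X$.
Their free pro-$2$ product $P=F(Y)*_2\mathbb B(X)$ comes with a map
$\iota\colon Y\sqcup X\to P$ which has the following universal property. For
every finite $2$-group $E$, composition with $\iota$ identifies the
homomorphisms $P\to E$ with the maps $Y\sqcup X\to E$ which send almost all of
$Y$ to $1$ and send $X$ continuously into $\{e\in E\mid e^2=1\}$. A pro-$2$
group is {\it quasi-Boolean} if it is isomorphic to some such $P$, and
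{\it Boolean} if it is isomorphic to some $\mathbb B(X)$.
\end{defn}

Our proof passes through one further condition.

\begin{defn}
Let $G$ be a pro-$2$ group. We call a homomorphism $\kappa\colon G\to\F_2$,
possibly trivial, a {\it sign character} if its kernel is a free pro-$2$ group
and
\[
\chi\cup\chi=\kappa\cup\chi\qquad\text{for all }\chi\in H^1(G,\F_2).
\]
\end{defn}

We can now state the main theorem. The equivalence of its first four
conditions is \cite[Theorem 1.7]{PQ}.

\begin{thm}\label{main}
For every pro-$2$ group $G$ the following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] $G$ is quasi-Boolean.
\item[$(ii)$] $G$ is real projective.
\item[$(iii)$] $G$ is the maximal pro-$2$ quotient of a real projective
profinite group.
\item[$(iv)$] $G$ is cohomologically quasi-Boolean.
\item[$(v)$] $G$ has a sign character.
\end{enumerate}
\end{thm}

As explained in \cite{PQ}, the relations among $(i)$, $(ii)$ and $(iii)$ go
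back to work of Haran and Jarden, see \cite{HJ2}, while $(iv)$ is due to P\'al
and Quick. The proof in \cite{PQ} uses the realisation of real projective
groups as Galois groups, the structure theory of \cite{HJ2}, Scheiderer's
local-global principle, the norm residue theorem, and profinite versions of
Quillen's finiteness and $F$-isomorphism theorems. We use none of these, and no
result of \cite{PQ}. Instead we regard the ring homomorphisms
$\Hb(G,\F_2)\to\F_2$ which send $\kappa$ to $1$ as orderings of $G$. The main
point is that an ordering which vanishes on a non-zero character extends to
the kernel of that character in exactly two ways. This follows from the Gysin
sequence and one application of the Bockstein. It shows at once that the
orderings correspond to the conjugacy classes of involutions and that the
involutions are self-centralising, and the presentation of $G$ is then easily
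obtained.

The closest earlier result to $(v)$ is Haran's theorem \cite{Ha} that a
profinite group is real projective if and only if its involutions are
self-centralising and it has a subgroup of index at most two and of
cohomological dimension at most one. It was preceded by a result of Ershov
\cite{Er} on pro-$2$ Galois groups. Pro-$p$ groups with a free subgroup of
index $p$ are studied in \cite{Sc} and \cite{HZ}, and virtually free pro-$p$
groups whose non-trivial torsion elements have finite centralisers in
\cite{Za}. General results which recover elements of order $p$ and their
centralisers from cohomology come from Lannes' $T$-functor; see \cite{Bo} for
the profinite case. We do not rely on these works either. We do borrow two
classical ideas. Our treatment of orderings is modelled on the theory of real
closures of Artin--Schreier \cite{AS} and on its version for $2$-extensions
due to Becker \cite{Be}. The use of the Bockstein to detect torsion goes back
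to Serre \cite{Se2}. Further standard arguments are credited where they occur.

The proof also gives the other two main results of \cite{PQ}, namely
Corollary 1.8 and Theorem 1.9 of that paper:

\begin{cor}\label{boolean}
A pro-$2$ group is Boolean if and only if it is cohomologically Boolean.
\end{cor}

\begin{thm}\label{reconstruct}
Let $G$ be a pro-$2$ group with $\Hb(G,\F_2)\cong\Db\sqcap\Bb$. Then
$G\cong F(Y)*_2\mathbb B(X)$, where $Y$ is a basis of $D^1$ and $X$ is the
spectrum of the Boolean ring $B$.
\end{thm}

\subsection*{Content}
In Section \ref{sec:sign} we list the standard facts we need and compare
$(iv)$ with $(v)$. Section \ref{sec:orderings} relates orderings to
involutions and is the heart of the paper. We deduce the free product
decomposition in Section \ref{sec:product}. In Section \ref{sec:embedding} we
construct sign characters by solving embedding problems, and in Section
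\ref{sec:proofs} we put the implications together.


\section{Sign characters and the cohomology ring}\label{sec:sign}

The aim of this section is Proposition \ref{ring}. For a pro-$2$ group $U$ we
write $H^n(U)$ for $H^n(U,\F_2)$. The ring $\Hb(U)$ is commutative, and we
call the elements of $H^1(U)=\mathrm{Hom}(U,\F_2)$ {\it characters}. Besides
Shapiro's lemma, the five-term exact sequence and the description of $H^2$ by
group extensions, we use the following standard facts (see
\cite[Chapter I]{Se} and \cite[Chapters I and III]{NSW}).

\begin{enumerate}
\item[$(a)$] The group $U$ is free if and only if $H^2(U)=0$. If so, then
$H^n(U)=0$ for all $n\ge2$, the subgroups of $U$ are free, and homomorphisms
from $U$ lift along surjections of pro-$2$ groups. Free pro-$2$ groups and
free profinite groups are torsion-free.

\item[$(b)$] The group $H^1(U)$ is Pontryagin dual to the Frattini quotient of
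$U$. So $U$ is trivial if $H^1(U)=0$ and procyclic if $\dim H^1(U)=1$, and a
homomorphism of pro-$2$ groups which is injective on $H^1$ is surjective.

\item[$(c)$] We have $\Hb(\bigcap_iU_i)=\varinjlim\Hb(U_i)$ for every downward
directed family of subgroups $U_i$.

\item[$(d)$] Let $\chi$ be a non-zero character of $U$ with kernel $V$. The
long exact sequence of $0\to\F_2\to\F_2[U/V]\to\F_2\to0$ is the
$\Hb(U)$-linear {\it Gysin sequence}
\[
H^{n-1}(U)\xrightarrow{\chi}H^n(U)\xrightarrow{\res}H^n(V)
\xrightarrow{\cores}H^n(U)\xrightarrow{\chi}H^{n+1}(U).
\]
Conjugation by any $g\in U\setminus V$ induces an $\Hb(U)$-algebra
automorphism of $\Hb(V)$ whose square is the identity, and
$\res\circ\cores=1+g$.

\item[$(e)$] The Bockstein $\beta$ of $0\to\F_2\to\Z/4\Z\to\F_2\to0$ is a
derivation of $\Hb(U)$, and $\beta(\chi)=\chi^2$ for every character $\chi$.
\end{enumerate}

We also use Stone's representation theorem \cite{St}: the spectrum of a
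Boolean ring $B$ is the profinite space $X$ of ring homomorphisms $B\to\F_2$,
with the topology of pointwise convergence, and evaluation identifies $B$ with
the ring $C(X,\F_2)$ of continuous functions.

\begin{lemma}\label{periodic}
The kernel $N$ of a character $\kappa$ of $U$ is free if and only if
multiplication $\kappa\colon H^n(U)\to H^{n+1}(U)$ is surjective for $n=1$ and
bijective for $n\ge2$.
\end{lemma}
\begin{proof}
If $\kappa=0$, both conditions say that $H^n(U)=0$ for $n\ge2$. Otherwise
$(d)$ shows that $H^n(N)=0$ if and only if $\kappa$ maps $H^{n-1}(U)$ onto
$H^n(U)$ and is injective on $H^n(U)$. Now apply $(a)$.
\end{proof}

\begin{notn}\label{notn:B}
Let $\kappa$ be a character of a pro-$2$ group $G$ with free kernel. We denote
its restriction to a subgroup $U$ by the same letter, and we set
\[
B(U)=\Hb(U)/(1+\kappa)=\varinjlim\big(H^0(U)\xrightarrow{\kappa}H^1(U)
\xrightarrow{\kappa}H^2(U)\xrightarrow{\kappa}\cdots\big).
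\]
This is a commutative ring. Let $\bar c\in B(U)$ be the image of
$c\in\Hb(U)$, so that $\bar\kappa=1$. The kernel of $\kappa$ on $U$ is free by
$(a)$. Hence, by Lemma \ref{periodic}, the map $H^n(U)\to B(U)$ is surjective
for $n=1$ and bijective for $n\ge2$. Let $D(G)$ be the kernel of
$H^1(G)\to B(G)$.
\end{notn}

\begin{prop}\label{ring}
Let $G$ be a pro-$2$ group.
\begin{enumerate}
\item[$(i)$] If $\Hb(G)=\Db\sqcap\Bb$, then the unit $\kappa\in B^1$ of $B$ is
a sign character, and we have $B(G)\cong B$ and $D(G)=D^1$.
\item[$(ii)$] If $\kappa$ is a sign character of $G$, then $B(G)$ is Boolean
and $\Hb(G)\cong\Db\sqcap\Bb$ with $B=B(G)$ and $D^1=D(G)$.
\end{enumerate}
\end{prop}
\begin{proof}
In the situation of $(i)$, multiplication by $\kappa$ kills $D^1$ and is the
identity map $B^n\to B^{n+1}$ for $n\ge1$. So the kernel of $\kappa$ is free
by Lemma \ref{periodic}, and $B(G)$ and $D(G)$ are as stated. For $\chi=d+b$
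with $d\in D^1$ and $b\in B^1$ we have $\chi^2=b^2=\kappa b=\kappa\chi$.

In the situation of $(ii)$, every element of $B(G)$ is of the form $\bar\chi$
for a character $\chi$, and $\bar\chi^2=\bar\kappa\bar\chi=\bar\chi$. So
$B(G)$ is Boolean. Let $B^1$ be a complement of $D(G)$ in $H^1(G)$, and put
$B^n=H^n(G)$ for $n\ge2$. The multiplicative map $c\mapsto\bar c$ identifies
$B^n$ with $B(G)$ for every $n\ge1$. As it is injective in each degree
$n\ge2$, the space $D(G)$ annihilates all classes of positive degree.
\end{proof}


\section{Orderings and involutions}\label{sec:orderings}

Throughout this section and the next, $G$ is a pro-$2$ group with a sign
character $\kappa$, and $N$ is the kernel of $\kappa$. We work towards Theorem
\ref{involutions}, which describes the involutions of $G$.

\begin{lemma}\label{bockstein}
For every subgroup $U\subseteq G$ and every $a\in B(U)$, the element $a^2$ is
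idempotent.
\end{lemma}
\begin{proof}
By Lemma \ref{periodic} there are characters $\psi$ and $\eta$ of $U$ with
$a=\bar\psi$ and $\psi^2=\kappa\eta$. A derivation in characteristic two kills
squares, so $(e)$ gives
\[
0=\beta(\psi^2)=\beta(\kappa\eta)=\kappa^2\eta+\kappa\eta^2.
\]
Thus $a^2=\bar\eta$ and $\bar\eta=\bar\eta^2$.
\end{proof}

The following computation is the key to the whole proof.

\begin{prop}\label{split}
Let $U\subseteq G$ be a subgroup such that $B(U)$ is Boolean. Let $\chi$ be a
non-zero character of $U$ with kernel $V$, let $g\in U\setminus V$, and put
$R=B(U)/(\bar\chi)$. Then there is an isomorphism of $B(U)$-algebras
$B(V)\cong R\times R$ under which $g$ interchanges the two factors.
\end{prop}
\begin{proof}
Passing to the direct limit along $\kappa$ in the Gysin sequence, we get an
exact sequence
\[
B(U)\xrightarrow{\bar\chi}B(U)\xrightarrow{\res}B(V)
\xrightarrow{\cores}B(U)\xrightarrow{\bar\chi}B(U).
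\]
It identifies $R$ with the image of $\res$. This subring is fixed pointwise by
$g$, and it contains $T(b)=b+gb=\res(\cores(b))$ for every $b\in B(V)$.

Since $B(U)$ is Boolean, we have $\bar\chi(1+\bar\chi)=0$. Hence
$1+\bar\chi=\cores(a)$ for some $a\in B(V)$, and restricting to $V$ gives
$a+ga=1$. Put $e=a^2$ and $e'=ge$. Then $e+e'=1$, and $e$ is idempotent by
Lemma \ref{bockstein}, so $ee'=0$. Therefore
\[
R\times R\to B(V),\qquad(r,r')\mapsto re+r'e'
\]
is a homomorphism of $B(U)$-algebras which turns the interchange of factors
into $g$. The map $b\mapsto(T(eb),T(e'b))$ is its inverse, because
$T(re)=T(re')=r$ for $r\in R$, and $T(eb)e+T(e'b)e'=eb+e'b=b$.
\end{proof}

\begin{defn}
An {\it ordering} of a subgroup $U\subseteq G$ is a ring homomorphism
$x\colon B(U)\to\F_2$. We write $x(c)$ for $x(\bar c)$. An ordering $y$ of a
subgroup $V\subseteq U$ {\it extends} $x$ if $y\circ\res=x$. Let $X$ be the
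space of orderings of $G$, which is the spectrum of $B(G)$.
\end{defn}

The next statement is the analogue of the fact that an ordering of a field $K$
has exactly two extensions to $K(\sqrt a)$ when $a$ is a positive non-square.

\begin{cor}\label{extend}
Let $U\subseteq G$ be a subgroup, let $\chi$ be a non-zero character of $U$
with kernel $V$, and let $x$ be an ordering of $U$ with $x(\chi)=0$. Then $x$
has exactly two extensions to $V$, and every $g\in U\setminus V$ interchanges
them.
\end{cor}
\begin{proof}
The ring $B(G)$ is Boolean by Proposition \ref{ring}. Every open subgroup of
$G$ is reached from $G$ by finitely many steps of index two, so its ring is
Boolean by Proposition \ref{split}. Since $U$ is the intersection of the open
subgroups containing it, $B(U)$ is Boolean by $(c)$, and Proposition
\ref{split} applies to $U$. Now $x$ factors through $R$, and its extensions to
$R\times R$ are its compositions with the two projections.
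\end{proof}

\begin{notn}
As $N$ is torsion-free, we have
\[
\Inv(G)=\{t\in G\mid t^2=1\text{ and }\kappa(t)=1\},
\]
and this set is closed. For an involution $t$ we have
$\Hb(\langle t\rangle)=\F_2[\kappa]$, and so $B(\langle t\rangle)=\F_2$. Hence
restriction to $\langle t\rangle$ defines an ordering $\pi_U(t)$ of every
subgroup $U$ containing $t$. It is determined by the rule
\[
\pi_U(t)(\chi)=\chi(t)\qquad(\chi\in H^1(U)).
\]
This rule shows that $\pi=\pi_G\colon\Inv(G)\to X$ is continuous and constant
on conjugacy classes. Together with Corollary \ref{extend} it also gives the
following:
\begin{enumerate}
\item[$(*)$] If $V$ has index two in $U$, if $t\in\Inv(V)$ and if
$g\in U\setminus V$, then $\pi_V(t)$ and $\pi_V(gtg^{-1})$ are distinct, and
they are the only extensions of $\pi_U(t)$ to $V$.
\end{enumerate}
\end{notn}

\begin{thm}\label{involutions}
The map $\pi\colon\Inv(G)\to X$ is surjective, and $N$ acts simply
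transitively by conjugation on each of its fibres.
\end{thm}
\begin{proof}
Let $x\in X$. Consider the pairs $(U,y)$, where $U$ is a subgroup of $G$ and
$y$ is an extension of $x$ to $U$. Write $(V,z)\le(U,y)$ if $V\subseteq U$ and
$z$ extends $y$. Every chain has a lower bound by $(c)$, so there is a minimal
pair $(U,y)$ by Zorn's lemma. By minimality and Corollary \ref{extend}, the
linear form $y$ vanishes on no non-zero character of $U$. As $y(\kappa)=1$, we
get $\dim H^1(U)=1$, and $U$ is non-trivial and procyclic. It is not $\Z_2$,
since $H^2(U)\cong B(U)\ne0$. So $U$ is finite and meets $N$ trivially. Hence
$U=\langle t\rangle$ for an involution $t$, and $x=\pi(t)$.

Now let $s$ and $t$ be involutions with $\pi(s)=\pi(t)$. We claim that every
open subgroup $U$ containing $t$ contains both the centraliser $C_G(t)$ and a
conjugate $s'$ of $s$ such that $\pi_U(s')=\pi_U(t)$. This holds for $U=G$.
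Every proper open subgroup has index two in a larger one. So it suffices to
pass from $U$ to a subgroup $V\ni t$ of index two, say with character $\chi$.
By $(*)$ no element of $U\setminus V$ commutes with $t$, and hence
$C_G(t)\subseteq V$. From $\pi_U(s')=\pi_U(t)$ we get $\chi(s')=\chi(t)=0$, so
$s'\in V$. The ordering $\pi_V(t)$ extends $\pi_U(s')$. By $(*)$ it therefore
equals $\pi_V(s')$ or $\pi_V(gs'g^{-1})$, where $g\in U\setminus V$. This
proves the claim.

The intersection of all these $U$ is $\langle t\rangle$. Thus
$C_G(t)=\langle t\rangle$, and $N$ acts freely. The conjugacy class of $s$ is
compact and meets every $U$, so it meets $\langle t\rangle$ and hence contains
$t$. Since $G=N\langle s\rangle$, this class is a single $N$-orbit.
\end{proof}


\section{The free product decomposition}\label{sec:product}

We now turn Theorem \ref{involutions} into a presentation of $G$. The first
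step is a special case of the standard fact that free actions on profinite
spaces admit continuous sections (see \cite[Lemma 5.6.5]{RZ} and
\cite[Section 4]{PQ}). We give the usual argument by Zorn's lemma, which is
short in our situation.

\begin{lemma}\label{section}
There is a continuous map $\sigma\colon X\to\Inv(G)$ with
$\pi\circ\sigma=\mathrm{id}_X$.
\end{lemma}
\begin{proof}
Consider the pairs $(M,Z)$, where $M$ is a subgroup of $N$ and $Z$ is a closed
subset of $\Inv(G)$ whose intersection with each fibre of $\pi$ is a single
$M$-orbit. By Theorem \ref{involutions}, $(N,\Inv(G))$ is such a pair. So is
the intersection of a descending chain of pairs $(M_i,Z_i)$. Indeed,
$\bigcap Z_i$ is stable under $\bigcap M_i$ and meets every fibre by
compactness, and the unique element of $N$ which moves one of its points to
another in the same fibre lies in every $M_i$. Hence there is a minimal pair
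$(M,Z)$.

Suppose that $M\ne1$, and let $M'\subset M$ be a subgroup of index two. The
set
\[
\{t^{-1}mtm^{-1}\mid t\in Z,\ m\in M\setminus M'\}
\]
is compact and does not contain $1$, so it misses an open normal subgroup $K$
of $G$. The image of $Z$ in $G/K$ is then a finite $M$-set whose stabilisers
all lie in $M'$. Each of its $M$-orbits therefore splits into two $M'$-orbits,
which are interchanged by $M\setminus M'$. Choose one of the two in each case,
and let $Z'\subseteq Z$ be the preimage of their union. Then $Z'$ is closed
and contains exactly one of the two $M'$-orbits in each $M$-orbit of $Z$. So
$(M',Z')$ is a smaller pair, a contradiction.

Thus $M=1$, and $\pi|_Z\colon Z\to X$ is a continuous bijection of compact
Hausdorff spaces. We take $\sigma$ to be its inverse.
\end{proof}

\begin{thm}\label{product}
Let $Y$ be a basis of $D(G)$. Then $G\cong F(Y)*_2\mathbb B(X)$.
\end{thm}
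\begin{proof}
Identify $H^1(F(Y))$, the space of finitely supported functions $Y\to\F_2$,
with $D(G)$. Choose a linear retraction $\theta\colon H^1(G)\to D(G)$. By
$(b)$ it is dual to a homomorphism from the Frattini quotient of $F(Y)$ to
that of $G$. By $(a)$ the latter lifts to a homomorphism $F(Y)\to G$, which
induces $\theta$ on $H^1$. The map $\sigma$ of Lemma \ref{section} defines a
homomorphism $\mathbb B(X)\to G$. Together they give a homomorphism
\[
f\colon P=F(Y)*_2\mathbb B(X)\to G
\]
with $f(\iota(x))=\sigma(x)$ for all $x\in X$.

By the universal property, $H^1(P)=D(G)\oplus C(X,\F_2)$. Since
$\chi(\sigma(x))=x(\chi)$, we have $f^*\chi=(\theta(\chi),\bar\chi)$, where we
identify $B(G)$ with $C(X,\F_2)$ by Stone's theorem. The second component is
surjective with kernel $D(G)$, and $\theta$ is the identity on $D(G)$. So
$f^*$ is bijective on $H^1$.

Next let $c\in H^2(G)$ satisfy $f^*c=0$. For every $x\in X$, the map $f$ sends
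$\langle\iota(x)\rangle$ isomorphically onto $\langle\sigma(x)\rangle$. Hence
$c$ restricts to zero on $\langle\sigma(x)\rangle$, which means that $x(c)=0$.
So $\bar c=0$, and therefore $c=0$. Thus $f^*$ is injective on $H^2$.

We conclude by a standard argument. By $(b)$ the map $f$ is surjective. If $L$
is its kernel, then the exact sequence
\[
H^1(G)\to H^1(P)\to H^1(L)^P\to H^2(G)\to H^2(P)
\]
shows that $H^1(L)^P=0$. A pro-$2$ group has a non-zero fixed vector in every
non-zero discrete module over $\F_2$. So $H^1(L)=0$, and $L$ is trivial.
\end{proof}


\section{Real embedding problems}\label{sec:embedding}

In this section we derive the existence of a sign character from $(i)$ and
from $(iii)$ of Theorem \ref{main}. The following criterion serves in both
cases.

\begin{lemma}\label{criterion}
Let $\kappa$ be a character of a pro-$2$ group $G$, and let $S$ be a set of
involutions of $G$ on which $\kappa$ is $1$. Assume that an embedding problem
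$(\phi,\alpha)$ for $G$ is solvable whenever $E$ is a $2$-group and every
element of $\phi(S)$ is the image of some $e\in E$ with $e^2=1$. Then $\kappa$
is a sign character.
\end{lemma}
\begin{proof}
Let $M$ be a finite discrete $\F_2[G]$-module, and let $c\in H^2(G,M)$
restrict to zero on $\langle t\rangle$ for all $t\in S$. We claim that $c=0$.
There is a finite quotient $\phi\colon G\to A$ through which $\kappa$ and the
action on $M$ factor, and such that $c$ is inflated from the class of an
extension $1\to M\to E\xrightarrow{\alpha}A\to1$. For $t\in S$ the map $\phi$
is injective on $\langle t\rangle$, since $\kappa(t)=1$. So the extension
splits over $\langle\phi(t)\rangle$. By assumption $(\phi,\alpha)$ has a
solution, which means that $c=0$.

For $M=\F_2$ the claim applies to $c=\chi^2+\kappa\chi$ for every character
$\chi$, because $\chi$ agrees with $0$ or with $\kappa$ on $\langle t\rangle$.
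Now let $N$ be the kernel of $\kappa$ and take $M=\F_2[G/N]$. This module is
free over $\F_2[\langle t\rangle]$ for all $t\in S$, so the claim applies to
every class. By Shapiro's lemma we get $H^2(N)=H^2(G,M)=0$, and $N$ is free.
\end{proof}

\begin{prop}\label{qb-rp}
Every quasi-Boolean group is real projective.
\end{prop}
\begin{proof}
Let $G=F(Y)*_2\mathbb B(X)$, where $X$ is any topological space. Let $\kappa$
be the character which is $0$ on $\iota(Y)$ and $1$ on $S=\iota(X)$. The
assumption of Lemma \ref{criterion} holds by the universal property in
Definition \ref{def:qb}. Indeed, we only have to lift the finitely many values
of $\phi\circ\iota$ to $E$, lifting $1$ to $1$ and the values on $X$ to
elements with square $1$. So $\kappa$ is a sign character. Its kernel is open
and torsion-free, and hence $\Inv(G)$ is closed. We have also seen that real
embedding problems in which $E$ is a $2$-group are solvable.

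The general case reduces to this one by Sylow's theorems, as in
\cite[Section 5]{PQ}. Let $(\phi,\alpha)$ be real. After replacing $A$ by
$\phi(G)$ and $E$ by the preimage of $\phi(G)$, we may assume that $A$ is a
$2$-group. A Sylow $2$-subgroup $E_2$ of $E$ maps onto $A$, so
$E=\ker(\alpha)E_2$. Hence every involution of $E$ is conjugate into $E_2$ by
an element of $\ker(\alpha)$, and this does not change its image in $A$. Thus
$(\phi,\alpha|_{E_2})$ is real, and therefore solvable.
\end{proof}

The next lemma is known from the work of Haran--Jarden and is contained in the
characterisation in \cite{Ha}. We prove it with a single embedding problem.

\begin{lemma}\label{kappa}
For every real projective profinite group $\Gamma$ there is a homomorphism
$\kappa\colon\Gamma\to\F_2$ which is $1$ on all involutions.
\end{lemma}
\begin{proof}
Since $\Inv(\Gamma)$ is closed, there is a finite quotient
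$\phi\colon\Gamma\to A$ whose kernel contains no involution. Write $A=F/L$
with $F$ a free profinite group of finite rank. As $F$ is torsion-free, the
compact set $\{w^2\mid w\in F\setminus L\}$ does not contain $1$. So it misses
an open normal subgroup $L'$ of $F$ contained in $L$. Put $Q=F/L'$ and let
$\rho\colon Q\to A$ be the projection. Then $\rho(q)=1$ whenever $q^2=1$.

Let $\tau$ be a generator of a group of order two which interchanges the
factors of the fibre product $Q\times_AQ$, and consider the surjection
\[
\alpha\colon E=(Q\times_AQ)\rtimes\langle\tau\rangle\to A,\qquad
(q,q')\tau^i\mapsto\rho(q).
\]
An involution $\rho(q)$ of $A$ is the image of the involution
$(q,q^{-1})\tau$ of $E$. So $(\phi,\alpha)$ is real, and it has a solution
$\widetilde\phi$. Let $\kappa$ be the composition of $\widetilde\phi$ with
$E\to\langle\tau\rangle\cong\F_2$. If $t$ were an involution with
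$\kappa(t)=0$, then we would have $\widetilde\phi(t)=(q,q')$ with $q^2=1$.
This would give $\phi(t)=\rho(q)=1$, contrary to the choice of $\phi$.
\end{proof}

\begin{prop}\label{rp-sign}
The maximal pro-$2$ quotient $G$ of a real projective profinite group $\Gamma$
has a sign character.
\end{prop}
\begin{proof}
Let $p\colon\Gamma\to G$ be the quotient map. The homomorphism $\kappa$ of
Lemma \ref{kappa} factors through $G$. So $S=p(\Inv(\Gamma))$ consists of
involutions on which $\kappa$ is $1$. If $(\phi,\alpha)$ is an embedding
problem for $G$ as in Lemma \ref{criterion}, then $(\phi\circ p,\alpha)$ is a
real embedding problem for $\Gamma$. It has a solution, which factors through
$G$ because $E$ is a $2$-group. Hence Lemma \ref{criterion} applies.
\end{proof}


\section{Proofs of the main results}\label{sec:proofs}

It remains to collect what we have shown.

\begin{proof}[Proof of Theorem \ref{main}]
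Proposition \ref{qb-rp} gives $(i)\Rightarrow(ii)$, and
$(ii)\Rightarrow(iii)$ is trivial. Proposition \ref{rp-sign} gives
$(iii)\Rightarrow(v)$, and Theorem \ref{product} gives $(v)\Rightarrow(i)$.
Finally, $(iv)$ and $(v)$ are equivalent by Proposition \ref{ring}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reconstruct}]
By part $(i)$ of Proposition \ref{ring}, the group $G$ has a sign character
for which $B(G)\cong B$ and $D(G)\cong D^1$. Now apply Theorem \ref{product}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{boolean}]
A cohomologically Boolean group is Boolean by Theorem \ref{reconstruct} with
$Y=\emptyset$. Conversely, a Boolean group $G$ has a sign character by Theorem
\ref{main}. Every $\chi\in D(G)$ satisfies $\chi(t)=\pi(t)(\chi)=0$ for all
involutions $t$, and these generate $G$ topologically. So $D(G)=0$, and
$\Hb(G)$ is a graded Boolean algebra by part $(ii)$ of Proposition \ref{ring}.
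\end{proof}

\begin{rem}
By $(a)$ and $(d)$, the kernel of a character $\kappa$ is free if and only if
multiplication by $\kappa$ maps $H^1(G)$ onto $H^2(G)$ and is injective on
$H^2(G)$. So condition $(v)$ shows that quasi-Boolean groups can be recognised
from their cohomology rings in degrees at most three. The identity
$\chi^2=\kappa\chi$ cannot be omitted: the group $\Z_2\times\Z/2\Z$ has a free
subgroup of index two, but its involution is central, so it is not
quasi-Boolean by Theorem \ref{involutions}.
\end{rem}


\end{document}
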